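\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper, centering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
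\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}
\numberwithin{equation}{section}

\begin{document}

\title{Curves and normality of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a family of loops in a simply connected group, parametrized by a curve germ, is always pulled back from a normal base. This gives a short proof that Schubert varieties in parahoric affine Grassmannians are normal, Cohen--Macaulay, rational and globally $+$-regular whenever $p\nmid\#\pi_1(G_{\der})$, wildly ramified groups included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over an algebraically closed field. Its normality can be tested on curves, provided that we allow them to be arbitrarily singular: $X$ is normal as soon as every reduced curve germ in $X$ lifts to the normalization. This test is well suited to quotients of loop groups. There, a germ with local ring $A$ is represented by a point of a reductive group over $A\rpot{t}$. That ring has dimension at most $1$, and over such rings Gaussian elimination reduces many questions to $2$-by-$2$ matrices.

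Let $k$ be a perfect field of characteristic $p>0$, for instance a finite one, and put $O=k\pot{t}$ and $F=k\rpot{t}$. Fix a connected reductive $F$-group $G$ with a parahoric $O$-model $\calG$. We write $\Res_{F/k}G$ and $\Res_{O/k}\calG$ for the functors $A\mapsto G(A\rpot{t})$ and $A\mapsto\calG(A\pot{t})$, and $\Gr_\calG$ for their \'etale quotient. An element $w$ of the absolute Iwahori--Weyl group, with reflex field $l$, determines an orbit of $\Res_{O/k}\calG$, whose reduced closure is the Schubert variety $\Gr_{\calG,l,\leq w}$.

\begin{theorem}\label{thm_main}
Assume that $p$ does not divide the order of $\pi_1(G_{\der})$. Then the variety $\Gr_{\calG,l,\leq w}$ is normal, Cohen--Macaulay, rational and globally $+$-regular.
\end{theorem}

The theorem is due to Faltings \cite{Fal03} for split groups, to Pappas--Rapoport \cite{PR08} for tame groups, to Fakhruddin--Haines--Louren\c{c}o--Richarz \cite{FHLR22} away from odd unitary groups in characteristic $2$, and to Louren\c{c}o \cite{Lou23} in general. The hypothesis on $p$ cannot be dropped, by \cite{HLR18}. All these proofs have two parts. In part (i), Frobenius splittings show that the normalizations of Schubert varieties have good singularities and embed into one another. This goes back to Mehta--Ramanathan \cite{MR85} and Mathieu \cite{Mat88}, and Cass--Louren\c{c}o \cite{CL25} made it uniform in $G$. In part (ii), one shows that Schubert varieties equal their normalizations. The papers \cite{Fal03,PR08,FHLR22} do this by lifting the loop group to characteristic $0$. The proof in \cite{Lou23}, the only one we know that covers all groups, gives a Serre presentation for the solid algebra of loop distributions in order to reach rank $1$. It then treats $\SL_2$ by a calculation and $\SU_3$ through Beilinson--Drinfeld Grassmannians and local models.

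Our contribution is an elementary replacement for part (ii), which needs no lifts to characteristic $0$, no distributions, no commutator relations and no local models. It rests on the following statement.

\begin{theorem}\label{thm_lift_intro}
Assume that $k$ is algebraically closed and $G$ is simply connected. Let $A$ be a noetherian local $k$-algebra of dimension at most $1$. Then every element of $G(A\rpot{t})$ comes from $G(C\rpot{t})$ along some homomorphism $C\to A$, where $C$ is a filtered colimit of normal $k$-algebras of finite type.
\end{theorem}

A map from a normal variety to the affine flag variety lifts to some normalized Schubert variety. So Theorem~\ref{thm_lift_intro} and part (i) verify the curve test at once. As for Theorem~\ref{thm_lift_intro}, the loops satisfying its conclusion form a group. We therefore only need generators of $G(A\rpot{t})$, and never the relations between them. A general position argument shows that it is enough to consider constant loops, unipotent loops, and loops in the variety
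\[
ad-bc=1,\qquad a\in\Lambda,\quad b,c,d\in E,
\]
where $\Lambda$ is an affine line in a field extension $E$ of degree $1$ or $2$. Degree $1$ accounts for $\SL_2$ and degree $2$ for $\SU_3$. A single application of the Jacobian criterion handles both, in every characteristic.

Several ingredients have antecedents. The rank reduction is modelled on surjective stability for $K_1$, see \cite{Bas64,Ste78}, and a related generation theorem for quasi-split groups over Dedekind domains appears in \cite[Theorem 3.2]{Guo26}. In degree $1$, our Jacobian computation is a variant of \cite[Lemma B.4]{Zhu17} and \cite[Proposition 2.7]{Lou23}, with a dimension count in the spirit of \cite{Mus01}. To keep the proof of Theorem~\ref{thm_main} complete, we also prove part (i), in Section~\ref{sec_normalized}. The idea there is the one of \cite{CL25}, which in turn follows Bhatt \cite{Bha12}. We only replace their appeal to inversion of adjunction by Fujita's vanishing theorem, and then conclude as in \cite{LRPT06}.

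\section{Affine Grassmannians}

\subsection{Loop groups}\label{sec_loop}

A variety $X$ is \emph{globally $+$-regular} if $\calO_X\to h_*\calO_Y$ splits for every finite surjection $h\colon Y\to X$. A normal Cohen--Macaulay variety is \emph{rational} if, over the algebraic closure, it has a projective resolution $\pi\colon D\to X$ with $R^i\pi_*\calO_D=0$ for $i>0$. Duality then gives $R^i\pi_*\omega_D=0$ for $i>0$, and the choice of resolution does not matter by \cite{CR11}.\footnote{In \cite{Lou23}, this condition is used interchangeably with a version in which $D$ runs over all normal Cohen--Macaulay modifications. That version has since turned out to fail even for $\bbA^3_{\mathbb{C}}$, see \cite{IY24}, so we keep to the usual one.}

The formation of Schubert varieties commutes with base change to $\bar k$, and the four properties in Theorem~\ref{thm_main} descend from $\bar k$ to $l$. For the last one, note that a splitting exists exactly when $\Hom(h_*\calO_Y,\calO_X)\to H^0(X,\calO_X)$ is onto. Hence \emph{we assume from now on that $k$ is algebraically closed}. Then $G$ is quasi-split by Steinberg's theorem.

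Choose an alcove whose closure contains the facet of $\calG$, and a maximal split torus whose apartment contains this alcove. Let $T$ be the centralizer of that torus, $\calI$ the Iwahori model of the alcove, and $I=\Res_{O/k}\calI$. The Iwahori--Weyl group $W$ is the semi-direct product of the affine Weyl group $W_{\mathrm{af}}$ and the stabilizer of the alcove, and $W=W_{\mathrm{af}}$ if $G$ is simply connected. For a simple reflection $s$, let $P_s\supset I$ be the jet group of the corresponding parahoric model. We write $X_w^\circ\subset\Gr_\calI$ for the $I$-orbit of $w\in W$, $X_w$ for its reduced closure, and $\widetilde X_w$ for the normalization of $X_w$.

We use the following basic facts, which hold for all $G$ and $p$. See \cite[Theorem 1.4, Sections 8 and 9]{PR08} and \cite[Sections 1 and 2]{Ric13}.

\begin{enumerate}
\item[(F1)] The sheaf $\Gr_\calG$ is an increasing union of projective $k$-schemes, and $\Res_{F/k}G\to\Gr_\calG$ has sections \'etale locally. The projection $\Gr_\calI\to\Gr_\calG$ is smooth and surjective. The preimage of a Schubert variety $X\subset\Gr_\calG$ is some $X_v$, and some $X_w$ maps birationally onto $X$.
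\item[(F2)] The cells $X^\circ_w\simeq\bbA^{\ell(w)}$ stratify $\Gr_\calI$, and $X_w$ is the union of the $X_u^\circ$ with $u\leq w$. Each line $gP_s/I\simeq\bbP^1$ meets exactly two cells $X_u^\circ$ and $X_{us}^\circ$, where $u<us$, and it meets the first in a single point.
\item[(F3)] Let $w=s_1\cdots s_n$ be a reduced word in $W_{\mathrm{af}}$. The Demazure variety
\[
D=P_{s_1}\times^I\dots\times^IP_{s_n}/I
\]
is smooth and projective, and the multiplication map $\pi\colon D\to X_w$ is an isomorphism over $X_w^\circ$. The loci $\partial_i$ where the $i$-th entry lies in $I$ form a simple normal crossings divisor $\partial=\sum\partial_i$. Their intersections are the Demazure varieties of the subwords.
\end{enumerate}

We mark with a prime the objects attached to $w'=s_1\cdots s_{n-1}$. Forgetting the last entry is a $\bbP^1$-bundle $f\colon D\to D'$, whose fibers are mapped by $\pi$ isomorphically onto lines $gP_{s_n}/I$. The divisor $\partial_n$ is a section of $f$, which we identify with $D'$, and $\partial=f^*\partial'+\partial_n$.

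\subsection{Normalized Schubert varieties}\label{sec_normalized}

Here $G$ is simply connected and $D$ is as in (F3). For a power $q$ of $p$, let $\varphi_q$ be the $q$-th power Frobenius map. Call an effective Cartier divisor $\Delta$ on a variety $Y$ \emph{$q$-split} if $\calO_Y\to\varphi_{q*}\calO_Y(\Delta)$ has an $\calO_Y$-linear retraction. This property passes to smaller effective divisors. Moreover, if $r\Delta$ is $rq$-split for a power $r$ of $p$, then $\Delta$ is $q$-split. A projective variety is \emph{globally $\varphi$-regular} if each effective Cartier divisor is $q$-split for some $q$. We need two general theorems on a projective variety $Y$.

\begin{itemize}
\item (Fujita \cite{Fuj83}.) Given an ample divisor $H$ and a coherent sheaf $\mathcal F$, there is $b>0$ such that $H^i(Y,\mathcal F(bH+L))=0$ for all $i>0$ and all nef divisors $L$.
\item (Smith \cite[Theorem 3.10 and Section 4]{Smi00}.) If some ample effective divisor with smooth complement is $q$-split, then $Y$ is globally $\varphi$-regular. A globally $\varphi$-regular variety is Cohen--Macaulay, and its nef line bundles have no higher cohomology.
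\end{itemize}

\begin{lemma}\label{lem_divisors}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] Some ample effective divisor on $D$ has support $\partial$.
\item[(b)] Let $L$ be a nef divisor of positive degree on the fibers of $f$. There is an effective divisor $\Xi$ on $D'$, supported in $\partial'$, such that $H^1(D,mL+f^*\Xi-\partial_n)=0$ for all $m\gg0$.
\item[(c)] The divisor $\Theta=-K_D-\partial$ is nef and has degree $1$ on the fibers of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $D'$ has an ample effective divisor $H'$ with support $\partial'$, where $H'=0$ if $n=1$. Both $\partial_n$ and $L$ are $f$-ample. After replacing $H'$ by a multiple, $\partial_n+f^*H'$ and $L+f^*H'$ are therefore ample. This gives (a). Fujita's theorem for $L+f^*H'$ and $\calO_D(-\partial_n)$ gives (b), with $\Xi=bH'$ and $m\geq b$.

For (c), consider the curves $\Gamma_i=\bigcap_{j\neq i}\partial_j$, which $\pi$ maps isomorphically onto $X_{s_i}\simeq\bbP^1$. The curve $\Gamma_n$ is a fiber of $f$, and the others are the analogous curves of $D'$. So, by induction, a line bundle on $D$ is determined by its degrees on the $\Gamma_i$. Adjunction gives $\Theta\cdot\Gamma_i=2-\partial_i\cdot\Gamma_i=1$.

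A simple reflection $s$ belongs to one almost simple factor of $G$. Let $\calG^s$ be the parahoric model of that factor at the vertex opposite to the wall of $s$. The map $\Gr_\calI\to\Gr_{\calG^s}$ contracts $X_{s_i}$ exactly when $s_i\neq s$. Pulling back an ample divisor from the image of $D$, we get a nef divisor $L_s$ whose degree on $\Gamma_i$ is $0$ if $s_i\neq s$ and a fixed $d_s>0$ if $s_i=s$. Thus $\Theta\sim_{\mathbb Q}\sum_sL_s/d_s$ is nef, the sum being over the $s$ that occur in the word.
\end{proof}

\begin{proposition}\label{prop_split}
The divisor $(q-1)\partial$ is $q$-split for every power $q$ of $p$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take $\Xi$ as in Lemma~\ref{lem_divisors}(b) for $L=\Theta$. For large $q$, the divisors
\[
\Delta=(q-1)\partial-f^*\Xi,\qquad\Delta'=(q-1)\partial'-\Xi
\]
are effective, and $\Delta'$ is $q$-split by induction. Duality for Frobenius, see \cite[Section 1.3]{BK05}, gives
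\begin{align*}
\Hom(\varphi_{q*}\calO_D(\Delta),\calO_D)&=H^0(D,(q-1)\Theta+f^*\Xi),\\
\Hom(\varphi_{q*}\calO_{D'}(\Delta'),\calO_{D'})&=H^0(D',(q-1)\Theta'+\Xi).
\end{align*}
By adjunction, restriction to $\partial_n=D'$ defines a map $\psi\mapsto\psi'$ from the first group to the second. It satisfies $\psi(1)|_{D'}=\psi'(1)$. Indeed, in local coordinates with $\partial_n=\{x_n=0\}$, the trace maps of Frobenius satisfy $\mathrm{Tr}_D(x_n^{q-1}h)|_{D'}=\mathrm{Tr}_{D'}(h|_{D'})$.

By the choice of $\Xi$, restriction is surjective for large $q$. So we can find $\psi$ with $\psi'(1)=1$. The global function $\psi(1)$ is constant, hence equal to $1$, and $\Delta$ is $q$-split. Finally, fix any power $q_0$ of $p$ and take $q=rq_0$. For large $r$ we have $\Delta\geq(q-r)\partial=r(q_0-1)\partial$, so $(q_0-1)\partial$ is $q_0$-split.
\end{proof}

\begin{theorem}\label{thm_normalized}
The following statements hold.
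\begin{enumerate}
\item[(a)] A normal projective variety $X$ that receives a birational morphism from $D$ is Cohen--Macaulay, rational and globally $+$-regular.
\item[(b)] The map $\widetilde X_w\to X_w$ is bijective on $k$-points.
\item[(c)] For $u\leq w$, the inclusion $X_u\subset X_w$ lifts to a map $\widetilde X_u\to\widetilde X_w$. This is a closed immersion if some reduced word for $w$ begins with one for $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem_divisors}(a), Proposition~\ref{prop_split} and Smith's theorem, $D$ is globally $\varphi$-regular. The given map $\rho\colon D\to X$ satisfies $\rho_*\calO_D=\calO_X$. Pushing retractions forward shows that $X$ is globally $\varphi$-regular too, hence Cohen--Macaulay. For $H$ sufficiently ample on $X$ and $i>0$, the sheaf $(R^i\rho_*\calO_D)(H)$ is globally generated and its space of sections is $H^i(D,\rho^*H)=0$. So $X$ is rational.

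Given a finite surjection $h\colon Y\to X$, choose a retraction at the generic point and clear its poles. This gives an effective Cartier divisor $\Delta$ and a map $h_*\calO_Y\to\calO_X(\Delta)$ sending $1$ to $1$. The composite
\[
\calO_X\to h_*\calO_Y\to\varphi_{q*}h_*\calO_Y\to\varphi_{q*}\calO_X(\Delta)
\]
splits for some $q$, and hence so does its first arrow.

(b) As $\widetilde X_w=\Spec_{X_w}\pi_*\calO_D$, we must show that $\pi$ has connected fibers. For $x\in X_w(k)$, the map $f$ identifies $\pi^{-1}(x)$ with the preimage under $\pi'$ of $X_{w'}\cap xP_{s_n}/I$. By (F2), this intersection is a point or a line. The proper surjection $\pi'$ has connected fibers by induction, so the preimage is connected.

(c) A reduced subword for $u$ defines a closed subvariety $D_u\subset D$, and $\pi_*\calO_D\to\pi_*\calO_{D_u}$ defines the lift. For the second claim, it is enough to treat $u=w'$. Let $L=\pi^*H$ with $H$ ample on $X_w$, and take $\Xi$ as in Lemma~\ref{lem_divisors}(b). For large $q$, the divisor $(q-1)\partial_n+f^*\Xi$ is $q$-split by Proposition~\ref{prop_split}. Twisting by $L-\partial_n$ gives an injection
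\[
H^1(D,L-\partial_n)\hookrightarrow H^1(D,qL+f^*\Xi-\partial_n)=0.
\]
Thus $H^0(D,\pi^*H)\to H^0(D',\pi^*H)$ is onto for every ample $H$, and so $\pi_*\calO_D\to\pi_*\calO_{D'}$ is onto.
\end{proof}

\subsection{A rank $1$ computation}

Let $E/F$ be a separable field extension of degree $e\leq2$, let $\varpi$ be a uniformizer of $O_E$, and fix $\mu,\nu\in t^2O_E$. For $m\geq2$, regard $O/t^m\times(O_E/t^m)^3$ as an affine space over $k$ of dimension $m+3em$. Let $Z_m$ be the closed subscheme of tuples $(x,b,c,d)$ such that
\begin{equation}\label{eq_quadric}
(x+\mu)d-bc=\nu.
\end{equation}

\begin{proposition}\label{prop_jets}
The scheme $Z_m$ is a normal complete intersection.
\end{proposition}

\begin{proof}
The fibers of the multiplication map $(O_E/t^m)^2\to O_E/t^m$ have dimension at most $em$. Indeed, for $0\leq i\leq em$, the generators $b$ of the ideal $(\varpi^i)$ form a set of dimension $em-i$, and multiplication by each of them has an $i$-dimensional kernel. Hence the projection
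\[
(x,d)\colon Z_m\to\bbA^{m+em}
\]
has fibers of dimension at most $em$. Since $Z_m$ is cut out by $em$ equations, it is a complete intersection of pure dimension $m+2em$. By Serre's criterion, it now suffices to show that its singular locus maps into the codimension $2$ subset
\[
\{t\mid x\text{ and }\varpi\mid d\}\cup\{t^2\mid x\}\subset\bbA^{m+em}.
\]

Put $a=x+\mu$. The differential of \eqref{eq_quadric} at a $k$-point has image $Od+(a,b,c)O_E$ modulo $t^m$. At a singular point it is not surjective, so $a$ is not a unit and $t\mid x$. If $\varpi\mid d$, we are done. Otherwise $d$ is a unit, which forces $e=2$. As $O_E=Od+\varpi O_E$, the ideal $(a,b,c)$ must lie in $\varpi^2O_E=tO_E$. Then $t^2$ divides $ad=bc+\nu$, and so $t^2\mid x$.
\end{proof}

\subsection{Normality}

The following special case of Theorem~\ref{thm_main} will be proved in Section~\ref{sec_proof}.

\begin{theorem}\label{thm_normal}
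If $G$ is simply connected, then every $X_w$ is normal.
\end{theorem}

Let us first deduce the general case. This is the only place where the hypothesis on $p$ enters.

\begin{lemma}\label{lem_reduction}
Theorem~\ref{thm_normal} implies Theorem~\ref{thm_main}.
\end{lemma}

\begin{proof}
Let $G_{\scn}$ be the simply connected cover of $G_{\der}$, with corresponding torus $T_{\scn}$ and Iwahori model $\calI_{\scn}$. The map $\iota\colon\Gr_{\calI_{\scn}}\to\Gr_\calI$ is injective on $k$-points, since $\calI_{\scn}(O)$ is the full stabilizer of the alcove in $G_{\scn}(F)$. We claim that $\iota$ is also injective on tangent spaces. By homogeneity we may look at the base point, where the tangent space of $\Gr_\calI$ is $\Lie G/\Lie\calI$. The model $\calI$ has a big cell $\calU^-\times\calT\times\calU^+$, with $\calT$ the connected N\'eron model of $T$, and the factors $\calU^\pm$ are the same for $\calI_{\scn}$, see \cite[Section 4.6]{BT84}. So we need the top arrow in the square
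\[
\begin{array}{ccc}
\Lie T_{\scn}/\Lie\calT_{\scn}&\longrightarrow&\Lie T/\Lie\calT\\
\downarrow&&\downarrow\\
X_*(T_{\scn})\otimes(F'/O')&\longrightarrow&X_*(T)\otimes(F'/O')
\end{array}
\]
to be injective. Here $F'/F$ is a finite Galois extension splitting $T$, with ring of integers $O'$. The vertical arrows exist because $T\to\Res_{F'/F}T_{F'}$ extends to connected N\'eron models. The left one is injective, since the Galois group permutes the basis of simple coroots, so that $\calT_{\scn}$ is a product of groups $\Res_{O_E/O}\Gm$. The bottom one is injective, because the torsion subgroup $\pi_1(G_{\der})$ of $X_*(T)/X_*(T_{\scn})$ has order prime to $p$. This proves the claim.

Hence $\iota$ is a closed immersion on each Schubert variety of $G_{\scn}$. For $w\in W_{\mathrm{af}}$, it maps the one indexed by $w$ onto $X_w$, as both have dimension $\ell(w)$. Every other $X_w$ is a translate of one of these. So all $X_w$ are isomorphic to Schubert varieties of $G_{\scn}$, and they are normal. By (F1), any Schubert variety in $\Gr_\calG$ is then normal by smooth descent, and it receives a birational morphism from a Demazure variety of $G_{\scn}$. Theorem~\ref{thm_normalized}(a) gives the other three properties.
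\end{proof}

\section{Curves}

In this section $G$ is simply connected. We set up the curve test, prove Theorem~\ref{thm_lift_intro}, and combine the two.

\subsection{Preparations}

By a \emph{curve germ} we mean the spectrum of a reduced complete noetherian local $k$-algebra of dimension at most $1$ with residue field $k$.

\begin{lemma}\label{lem_curve_test}
A $k$-variety $X$ is normal if every $k$-morphism from a curve germ to $X$ lifts to the normalization of $X$.
\end{lemma}

\begin{proof}
Let $S$ be the local ring at a closed point. Its completion $(\widehat S,\frakm)$ is reduced by excellence. Consider the ideals $J$ such that $\Spec\widehat S/J$ is a curve germ. They are stable under finite intersections. Their total intersection is zero: for $g\neq0$, a maximal ideal of $\widehat S[1/g]$ comes from a prime $J$ with $\dim\widehat S/J\leq1$.

Chevalley's argument now shows that each $\frakm^n$ contains some $J$. Namely, the images of the $J$ in the artinian ring $\widehat S/\frakm^n$ have a smallest member $J_n$. The maps $J_{n+1}\to J_n$ are onto, and $\varprojlim J_n\subset\bigcap J=0$, so $J_n=0$.

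Let $a,b\in S$ be such that $a/b$ is integral over $S$. Since $\Spec\widehat S/J$ lifts to the normalization, we have $a\in b\widehat S+J$ for all $J$. Hence $a\in\bigcap_n(b\widehat S+\frakm^n)=b\widehat S$, and $a\in bS$ by faithful flatness.
\end{proof}

Fix opposite Borel subgroups $B^\pm=TU^\pm$ of $G$. Unipotent radicals of parabolic subgroups are affine spaces over $F$, and $T$ is a product of groups $\Res_{E/F}\Gm$. Thus the big cell $\Omega=U^-TU^+$ is an open subscheme of $\bbA^N_F$, where $N=\dim G$. The next lemma is the reason for working with curves.

\begin{lemma}\label{lem_moving}
Let $R$ be a noetherian $F$-algebra of dimension at most $1$, let $g\in G(R)$, and let $Z\subset G$ be closed of codimension at least $2$. There is $\gamma\in G(F)$ such that the image of $\gamma g\colon\Spec R\to G$ does not meet $Z$.
\end{lemma}

\begin{proof}
By Noether normalization, $Z_R$ is noetherian of dimension at most $\dim Z+1<N$. So the disjoint union
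\[
Y=(Z_R\,g^{-1}\cap\Omega_R)\sqcup(\bbA^N_F\setminus\Omega)
\]
is a noetherian scheme of dimension less than $N$, with a natural map to $\bbA^N_F$. We want a rational point $\gamma$ over which the fiber is empty. Each irreducible component of $Y$ maps into at most one of the hyperplanes $x_1=c$ with $c\in F$. As $F$ is infinite, one of these hyperplanes has a preimage that contains no component, and so is empty or of smaller dimension. Repeating this with $x_2,\dots,x_N$ produces $\gamma$.
\end{proof}

\begin{definition}
Let $Y$ be an affine $F$-scheme and $A$ a $k$-algebra. A loop $y\in Y(A\rpot{t})$ is \emph{liftable} if it comes from $Y(C\rpot{t})$ along a $k$-algebra map $C\to A$, where $C$ is a filtered colimit of normal $k$-algebras of finite type.
\end{definition}

Morphisms of $F$-schemes preserve liftable loops. A pair of liftable loops is a liftable loop in the product, because products of normal varieties over $k=\bar k$ are normal. Hence \emph{the liftable loops form a subgroup of $G(A\rpot{t})$}. It contains $G(F)$, as we see by taking $C=k$.

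Every loop in an affine space is liftable: bound its pole order and let $C$ be the polynomial ring on its coefficients. Finally, a finite separable extension of $F$ has the form $E=k\rpot{\varpi}$, and $A\rpot{t}\otimes_FE=A\rpot{\varpi}$. So liftability for $\Res_{E/F}Y$ over $F$ is the same as liftability for $Y$ over $E$.

\begin{lemma}\label{lem_quadric}
Let $E/F$ be a separable field extension of degree at most $2$, and let $\Lambda\subset E$ be an affine $F$-line. Then every loop in the $F$-scheme
\[
H_\Lambda=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Res_{E/F}\SL_2\ :\ a\in\Lambda\right\}
\]
is liftable. In particular, every loop in $\SL_2$ is liftable.
\end{lemma}

\begin{proof}
After rescaling $a$ and $d$ by mutually inverse constants, we may assume that $\Lambda=\lambda+F$. Given a loop over $A$, choose $n\geq1$ such that $t^n$ clears its poles and $t^n\lambda\in t^2O_E$. Multiplying by $t^n$ turns the loop into a solution of \eqref{eq_quadric} in power series, with $\mu=t^n\lambda$ and $\nu=t^{2n}$. Such solutions are represented by $C=\varinjlim_m\Gamma(Z_m,\calO)$, and the $Z_m$ are normal by Proposition~\ref{prop_jets}. Dividing the universal solution by $t^n$ gives the required loop over $C$.
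\end{proof}

\subsection{The lifting theorem}

Let $A$ be a noetherian local $k$-algebra of dimension at most $1$, and put $R=A\rpot{t}$. The ring $A\pot{t}$ is noetherian and local of dimension at most $2$, and $t$ lies in its maximal ideal. So $R$ is noetherian of dimension at most $1$. By Lemma~\ref{lem_moving}, when proving that $g\in G(R)$ is liftable, \emph{we may assume that $g$ avoids any given closed subset of codimension at least $2$}. We begin with the unitary group.

\begin{lemma}\label{lem_su3}
Let $G=\SU_3$ be the quasi-split group attached to a separable quadratic extension $E/F$. Then every $g\in G(R)$ is liftable.
\end{lemma}

\begin{proof}
We realize $G$ inside $\Res_{E/F}\SL_3$ as the group preserving the hermitian form
\[
\langle(x,z,y),(x',z',y')\rangle=x\bar y'+z\bar z'+y\bar x'
\]
on row vectors. The stabilizer of $(1,0,0)$ is the lower unitriangular subgroup $U^-$, of dimension $3$. Fix $\theta\in E^\times$ of trace $0$. The first row $(x,z,y)$ of a point of $G$ is isotropic, so
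\begin{equation}\label{eq_isotropic}
\tr(\theta y)=0\quad\Longrightarrow\quad y=\bar y\ \text{ and }\ y\tr(x)+z\bar z=0.
\end{equation}

Let $Z\subset G$ be the locus $\tr(x)=\tr(\theta y)=0$. On $Z$ we also have $z\bar z=0$, so each of $x,y,z$ is confined to a curve in the plane $\Res_{E/F}\bbA^1$. The fibers of the first row map are cosets of $U^-$, whence $\dim Z\leq6=\dim G-2$. We may therefore assume that $g$ avoids $Z$, which means that $(\tr(x),\tr(\theta y))$ is a unimodular row over $R$.

Right multiplication through the embedding
\[
\SL_2\to G,\qquad
\begin{pmatrix}h_{11}&h_{12}\\h_{21}&h_{22}\end{pmatrix}\mapsto
\begin{pmatrix}h_{11}&0&\theta^{-1}h_{12}\\0&1&0\\\theta h_{21}&0&h_{22}\end{pmatrix}
\]
acts on this row in the standard way, and loops in $\SL_2$ are liftable. So we may assume that the row is $(1,0)$. By \eqref{eq_isotropic}, the first row of $g$ is now $(x,z,-z\bar z)$ with $\tr(x)=1$. In particular, $x$ and $z$ generate the unit ideal of $R\otimes_FE$. Thus $(x,z)$ is the first row of some $h\in H_\Lambda(R)$, where $\Lambda$ is the line of elements of trace $1$.

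Next we define a morphism of $F$-schemes $\sigma\colon H_\Lambda\to G$. Given a point of $H_\Lambda$ with entries $a,b,c,d$, put
\[
r_1=(a,b,-b\bar b),\qquad r_3=(0,-\bar c,\bar d)-ac\bar c\,r_1.
\]
The equations $a+\bar a=1$ and $ad-bc=1$ give $\langle r_1,r_1\rangle=\langle r_3,r_3\rangle=0$ and $\langle r_1,r_3\rangle=1$. So $r_1$ and $r_3$ span a free orthogonal direct summand, and its complement has a unique generator $r_2$ with $\det(r_1,r_2,r_3)=1$. Comparing Gram determinants gives $\langle r_2,r_2\rangle=1$. Hence the matrix with rows $r_1,r_2,r_3$ lies in $G$, and this defines $\sigma$.

The loops $g$ and $\sigma(h)$ have the same first row, so $g\in U^-(R)\,\sigma(h)$. Loops in the affine space $U^-$ are liftable, and $\sigma(h)$ is liftable by Lemma~\ref{lem_quadric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lift_intro}]
We show by induction on $\dim G$ that every $g\in G(R)$ is liftable. Consider the Galois orbits of simple roots over a separable closure $F^s$. If every orbit contains two adjacent roots, then all components of the Dynkin diagram have type $A_2$, and $G$ is a product of restrictions of scalars of groups $\SU_3$. This case follows from Lemma~\ref{lem_su3}.

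So let $\Sigma$ be an orbit of pairwise orthogonal roots. Pick $\alpha\in\Sigma$ and let $E\subset F^s$ be its field of definition. The root groups of $\pm\Sigma$ generate a subgroup $G_\Sigma\simeq\Res_{E/F}\SL_2$, see \cite[Section 4.1]{BT84}. We choose the isomorphism so that $B^+$ and $B^-$ induce the upper and lower triangular subgroups, and so that $\alpha$ corresponds to the inclusion $E\subset F^s$. All elements of $G_\Sigma(R)=\SL_2(R\otimes_FE)$ are liftable by Lemma~\ref{lem_quadric}. Let $MV^\pm\supset B^\pm$ be the opposite parabolic $F$-subgroups whose Levi factor $M\supset T$ has as its simple roots those outside $\Sigma$.

For $\beta\in\Sigma$, the fundamental weight $\omega_\beta$ is a character of $T_{F^s}$, because $G$ is simply connected. Let $v_\beta$ be a highest weight vector in the corresponding simple module, and let $\delta_\beta(g)$ be the coefficient of $v_\beta$ in the weight decomposition of $gv_\beta$. For $\tau$ in the absolute Weyl group, $\delta_\beta$ is invertible on $B^-\tau B^+$ if $\tau$ fixes $\omega_\beta$, and vanishes there otherwise. We draw two consequences. First, the zero locus of $\delta_\beta$ is the closure of $B^-s_\beta B^+$, an irreducible divisor. Second, the locus where all $\delta_\beta$ are invertible is the open cell $V^-\times M\times V^+$. On that cell the $\delta_\beta$ are given by a basis of the characters of $M$.

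The Galois group permutes the $\delta_\beta$, so they descend to a morphism $\delta\colon G\to\Res_{E/F}\bbA^1$, which corresponds to the function $\delta_\alpha$ on $G_E$. By the second consequence,
\begin{equation}\label{eq_fiber}
\delta^{-1}(1)=V^-\times M_{\der}\times V^+.
\end{equation}
The group $M_{\der}$ is simply connected and smaller than $G$, and $V^\pm$ are affine spaces. So all $R$-points of \eqref{eq_fiber} are liftable by induction. It remains to find $h\in G_\Sigma(R)$ with $\delta(gh)=1$.

Let $j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in G_\Sigma(F)$. Over $F^s$, the vector $v_\alpha$ generates the standard representation of the factor of $G_\Sigma$ indexed by $\alpha$, and the other factors fix it. Therefore
\begin{equation}\label{eq_minor}
\delta(gh)=\delta(g)\,h_{11}+\delta(gj)\,h_{21}\qquad\text{for }h=(h_{ij})\in\SL_2(R\otimes_FE).
\end{equation}
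The function $g\mapsto\delta_\alpha(gj)$ does not vanish identically on the irreducible divisor $\delta_\alpha=0$, since $\delta_\alpha(j)=0$ and $\delta_\alpha(j^2)=-1$. So the common zero locus of the two functions in $G_E$ has codimension at least $2$, and so does its image under the finite map $G_E\to G$. We may assume that $g$ avoids this image. Then $(\delta(g),\delta(gj))$ is a unimodular row over $R\otimes_FE$. Some $h\in\SL_2(R\otimes_FE)$ carries it to $(1,0)$, and $\delta(gh)=1$ by \eqref{eq_minor}.
\end{proof}

\subsection{Proof of normality}\label{sec_proof}

We can now prove Theorem~\ref{thm_normal}. By Lemma~\ref{lem_reduction}, this completes the proof of Theorem~\ref{thm_main}.

\begin{proof}[Proof of Theorem~\ref{thm_normal}]
Let $x\colon\Spec A\to X_w$ be a map from a curve germ. By Lemma~\ref{lem_curve_test}, it suffices to lift $x$ to $\widetilde X_w$.

As $A$ is strictly henselian, (F1) shows that $x$ is represented by some $g\in G(A\rpot{t})$. By Theorem~\ref{thm_lift_intro}, $x$ comes from a point of $\Gr_\calI(C)$, where $C$ is a filtered colimit of normal $k$-algebras of finite type. Since $\Gr_\calI$ is a union of schemes of finite type, this point is defined at a finite stage. Since $\Spec A$ is connected, we obtain a factorization
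\[
x\colon\Spec A\to Y\to\Gr_\calI
\]
with $Y$ a normal irreducible variety.

The generic point of $Y$ lands in some cell $X_u^\circ$, so $Y$ maps to $X_u$. The finite map $\widetilde X_u\to X_u$ is an isomorphism over $X_u^\circ$. Thus $Y\to X_u$ lifts to $\widetilde X_u$ generically, and then everywhere because $Y$ is normal.

Choose $v\geq u$ with a reduced word that begins with one for $w$. For instance, start from $v=w$, run through the letters $s$ of a reduced word for $u$, and each time replace $v$ by the larger of $v$ and $vs$. By Theorem~\ref{thm_normalized}(c), we get a lift
\[
\tilde x\colon\Spec A\to Y\to\widetilde X_u\to\widetilde X_v
\]
of $x$, and $\widetilde X_w$ is a closed subscheme of $\widetilde X_v$. By Theorem~\ref{thm_normalized}(b), its underlying set is the whole preimage of $X_w$, so it contains the image of $\tilde x$. Since $A$ is reduced, $\tilde x$ factors through $\widetilde X_w$.
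\end{proof}

\begin{thebibliography}{FHLR22}

\bibitem[Bas64]{Bas64} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem[Bha12]{Bha12} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. \textbf{148} (2012), 1757--1786.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BT84]{BT84} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem[CL25]{CL25} R.~Cass and J.~Louren\c{c}o, \emph{Mod $p$ sheaves on Witt flags}, arXiv:2503.01796.

\bibitem[CR11]{CR11} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011), 693--775.

\bibitem[Fal03]{Fal03} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

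\bibitem[FHLR22]{FHLR22} N.~Fakhruddin, T.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{Singularities of local models}, arXiv:2208.12072.

\bibitem[Fuj83]{Fuj83} T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 519--528.

\bibitem[Guo26]{Guo26} N.~Guo, \emph{Grothendieck--Serre for quasi-split groups over two-dimensional regular local rings}, arXiv:2611.29864.

\bibitem[HLR18]{HLR18} T.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{On the normality of Schubert varieties: remaining cases in positive characteristic}, arXiv:1806.11001.

\bibitem[IY24]{IY24} S.~Ishii and K.~Yoshida, \emph{On vanishing of higher direct images of the structure sheaf}, arXiv:2410.15282.

\bibitem[Lou23]{Lou23} J.~Louren\c{c}o, \emph{Distributions and normality theorems}, arXiv:2312.17121.

\bibitem[LRPT06]{LRPT06} N.~Lauritzen, U.~Raben-Pedersen and J.~F.~Thomsen, \emph{Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules}, J. Amer. Math. Soc. \textbf{19} (2006), 345--355.

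\bibitem[Mat88]{Mat88} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque \textbf{159--160} (1988).

\bibitem[MR85]{MR85} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. \textbf{122} (1985), 27--40.

\bibitem[Mus01]{Mus01} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[PR08]{PR08} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[Ric13]{Ric13} T.~Richarz, \emph{Schubert varieties in twisted affine flag varieties and local models}, J. Algebra \textbf{375} (2013), 121--147.

\bibitem[Smi00]{Smi00} K.~E.~Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000), 553--572.

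\bibitem[Ste78]{Ste78} M.~R.~Stein, \emph{Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups}, Japan. J. Math. \textbf{4} (1978), 77--108.

\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

\end{thebibliography}

\end{document}
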